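# Schubert puzzles and Lagrangian fusion: four steps and no more

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson and Zinn-Justin multiplied motivic Segre classes on $d$-step flag varieties, $d\le4$, using puzzles. They proposed a geometric explanation: the conormal bundle of the diagonal should factor through a quiver variety of type $A_2$, $D_4$, $E_6$ or $E_8$. Working in cohomology, they proved this for $d=1$, outlined $d=2$, and guessed the equations for $d=3,4$. We prove the whole proposal and lift it to equivariant $K$-theory. The tool is a reduction of quiver varieties, defined for every quiver, that commutes with stable envelopes. We also prove that for $d\ge5$ no quiver, of finite or infinite type, gives such a factorization.

## 1. Introduction

### 1.1. Where the triangles come from

Let $X$ be a $d$-step flag variety of $GL_n$. For $d\le4$, the structure constants of its motivic Segre classes are sums over puzzles [KZJ2]. A rhombus is an entry of an $R$-matrix of type $X_{2d}=A_2,D_4,E_6,E_8$. A triangle is an entry of a fusion map, from a tensor product of two representations to a third.

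The rhombi have a geometric origin in stable envelopes [MO, Ok1], and [KZJ2, §8] proposes one for the triangles. Multiplication is induced by the conormal bundle of the diagonal, that is, by the Lagrangian correspondence
$$T^*X\times T^*X\ \hookleftarrow\ T^*X\times_XT^*X\ \xrightarrow{\ +\ }\ T^*X. \tag{1.1}$$
The proposal is that (1.1) factors as a stable envelope into a larger quiver variety, followed by a reduction cut out by a few matrix equations.

### 1.2. Main results

1. A graded quiver representation satisfying one homogeneity condition determines a reduction from one quiver variety to another, with explicit equations (theorem 2.2). For $X_{2d}$ these have the form predicted in [KZJ2] (proposition 4.3).
2. Every such reduction commutes with $K$-theoretic stable envelopes, up to an explicit scalar (theorem 3.2). This gives a geometric meaning to puzzles with arbitrary boundary labels (corollary 3.3).
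3. For $d\le4$ the composite correspondence is exactly (1.1) (theorem 4.4). The $K$-theoretic puzzle rule follows, with its normalization, without computing an $R$-matrix.
4. Any factorization of this kind forces $d\le4$, and forces the root lattice $X_{2d}$ (theorem 5.1).

We do **not** obtain a positive rule for motivic Segre classes beyond three steps. That larger problem is left open here. Our results complete the quiver approach of [KZJ2] and determine where it ends.

### 1.3. Earlier work

Local analytic slices in quiver varieties, and their relation to composition factors of tensor products, are due to Nakajima [Nak2, §§3.3, 14]. Maffei [Maf] constructed global slices in type $A$. Geometric fusion in type $A$ appears in [ZJ] and, for bow varieties, in [BR]. The first step in proving theorem 2.2 adapts the argument for Slodowy slices in [GG]. The Gram matrix in §5, and its failure to be positive definite for $d\ge5$, come from [KZJ1]. Here we derive that matrix from geometry and exclude infinite root systems too.

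For ordinary type $A$ Schubert classes, positive rules with no bound on $d$ were recently found by Lam [La] and by Hodges and Yin [HY], using quite different methods.

### 1.4. Plan of the paper

Section 2 constructs the reductions, and §3 follows stable classes through them. Section 4 treats $d\le4$, and §5 treats $d\ge5$.

## 2. Reductions of quiver varieties

### 2.1. Geometric setup

Fix a finite graph without loops. Its vertices $i\in I$ index the simple roots $\alpha_i$ of a symmetric Kac–Moody algebra, with $(\alpha_i,\alpha_i)=2$.

For $I$-graded spaces $V$ (gauged) and $W$ (framed), let $R=R(V,W)$ be the space of linear maps along the arrows of the doubled framed quiver. It has a symplectic form $\omega$, an action of $G=\prod GL(V_i)$, and a quadratic moment map $\mu:R\to\mathfrak g$. A **representation** is a point $y\in\mu^{-1}(0)$. Its weight is $\operatorname{wt}y=\varpi_W-\sum(\dim V_i)\alpha_i$, where $(\varpi_W,\alpha_i)=\dim W_i$. Inside inner products we write $y$ for $\operatorname{wt}y$.

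Call $y$ **stable** if no nonzero subrepresentation lies in $V$, and **regular** if in addition $W$ generates $V$. Stable representations modulo $G$ form the smooth symplectic variety $\mathcal M(V,W)$. It is connected [CB], and is nonempty exactly when its weight occurs in the integrable module of highest weight $\varpi_W$ [Nak1]. Write $\mathcal M(W)$ for the union over all $\dim V$.

The gauge action and the derivative of $\mu$ at $y\oplus y'$ give a complex
$$\operatorname{Hom}(V,V')\to\bigoplus_{i\to j}\operatorname{Hom}(V_i,V'_j)\oplus\operatorname{Hom}(W,V')\oplus\operatorname{Hom}(V,W')\to\operatorname{Hom}(V,V'),$$
where the unindexed Homs preserve the $I$-grading. Its middle cohomology $\operatorname{Ext}(y,y')$ classifies extensions with subrepresentation $y'$ and quotient $y$. Exchanging $y$ and $y'$ dualizes the complex. The outer cohomology vanishes if both representations are stable or one is regular. In that case
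$$\dim\operatorname{Ext}(y,y')=(\varpi_W,\varpi_{W'})-(y,y'). \tag{2.1}$$
The tangent space to $\mathcal M(V,W)$ at $y$ is $\operatorname{Ext}(y,y)$.

Let $S_i$ be the unframed one-dimensional representation at $i$. For a path $\pi$ of length $\ell(\pi)$, let $y_\pi$ be the composite of the maps along it.

### 2.2. Seeds

A **seed** is a regular representation $x$ on $\mathbb Z$-graded spaces $(V^x,W)$ such that:

- every map in $x$ has degree $-1$;
- every $\bar W_i:=\operatorname{Ext}(S_i,x)$, graded as a subquotient of $W_i\oplus\bigoplus_{i\to j}V^x_j$, lies in degree $0$.

Take $V=V^x\oplus\bar V$ with $\bar V$ in degree $0$, and extend $x$ by zero. Put
$$\mathcal M=\mathcal M(V,W),\qquad\bar{\mathcal M}=\mathcal M(\bar V,\bar W),\qquad N=\operatorname{Ext}(x,x).$$
Let $\sigma$ be the circle acting on maps of degree $m$ with weight $m+1$. It fixes $x$ and gives $\omega$ weight $2$. Subscripts on $R$ and $N$ denote $\sigma$-weights. On $\bar{\mathcal M}$, let $\sigma$ scale all maps with weight $1$.

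Define the closed subset $C\subseteq\mathcal M(W)$ by requiring, for every path $\pi$ between framed vertices, that
$$y_\pi-x_\pi\ \text{ has components only in degrees }>-\ell(\pi). \tag{2.2}$$

**Example 2.1.** For $A_2$, take $x$ to be $\mathbb C\to\mathbb C\to\mathbb C$ in degrees $1,0,-1$. The middle space is gauged and the other two are framed, all at the first vertex. Then $\bar W$ is a line at the second vertex. For $x\otimes\mathbb C^n$, condition (2.2) sets an off-diagonal block of a $2n\times2n$ matrix equal to the identity. This is the reduction of [KZJ2, §8.6].

### 2.3. The reduction

Let $K$ be a reductive group of graded automorphisms of $x$, allowed to act on $W$.

**Theorem 2.2.** *The set $C$ meets only components with $\dim V\ge\dim V^x$. On each of these there are $(K\times\sigma)$-equivariant morphisms $p:C\to\bar{\mathcal M}$ and $f:\mathcal M\to N$ with the following properties.*

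1. *The map $f$ is a submersion along $C$, and $\dim\mathcal M=\dim\bar{\mathcal M}+\dim N$ if $C\neq\emptyset$.*
2. *The map $(p,f)$ is an isomorphism $C\to\bar{\mathcal M}\times N_{\ge1}$.*
3. *If $N_1=0$, then $p^*\bar\omega=\omega|_C$, and $C$ is a Lagrangian correspondence from $\mathcal M$ to $\bar{\mathcal M}$.*

*Under the section $\iota:\bar{\mathcal M}\to C$ given by $f=0$, the tautological bundle $V$ pulls back to $V^x\oplus\bar V$.*

*Proof.* We use the following elementary fact three times.

$(*)$ An equivariant polynomial map between vector spaces with positive weights is an isomorphism if its derivative at $0$ is.

Indeed, such a map can be inverted one weight at a time.

*Step 1: a normal form.* The complex for $(x,x)$ on $V$ splits into pieces
$$\mathfrak g_m\xrightarrow{\ \partial\ }R_m\xrightarrow{\ \partial'\ }\mathfrak g_{m-2},$$
where $\mathfrak g_m$ consists of the maps of degree $m$. Since $x$ is regular on $V^x$, we have $\ker\partial=\bar{\mathfrak g}:=\operatorname{End}\bar V$ and $\operatorname{im}\partial'=\bar{\mathfrak g}^\perp$. The middle cohomology is the symplectic sum
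$$H=N\oplus\bar R,\qquad\bar R=R(\bar V,\bar W).$$
The seed condition says that $\bar R$ has weight $1$. Choose a splitting $R=\operatorname{im}\partial\oplus H\oplus J$ invariant under $\sigma$, $K$ and $\bar G=\prod GL(\bar V_i)$.

Let $\tilde C=\mu^{-1}(0)\cap(x+R_{\ge1})$ and $\mathcal U=1+\mathfrak g_{\ge1}$. By $(*)$, the action gives
$$\mathcal U\times(x+H_{\ge1}+J_{\ge1})\cong x+R_{\ge1}.$$
On this slice, by $(*)$ again, the $\bar{\mathfrak g}^\perp$-component of the equation $\mu(x+r)=0$ expresses the $J$-part of $r$ as a polynomial in its $H$-part. This polynomial has no linear term, so $r_1\in H_1$.

Let $\bar r\in\bar R$ be the corresponding component of $r_1$. The form $\omega$ pairs $R_m$ with $R_{2-m}$. So for $\xi\in\bar{\mathfrak g}$,
$$\langle\mu(x+r),\xi\rangle=\tfrac12\omega(\xi r,r)=\tfrac12\omega(\xi r_1,r_1)=\langle\bar\mu(\bar r),\xi\rangle.$$
Therefore
$$\tilde C\cong\mathcal U\times\bar\mu^{-1}(0)\times N_{\ge1}. \tag{2.3}$$
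For the same reason, $\omega|_{\tilde C}$ is pulled back from $\bar R\oplus N_1$.

*Step 2: $y=x+r$ is stable if and only if $\bar r$ is.* Suppose $P\subseteq V$ is a nonzero subrepresentation of $y$. The lowest-degree components of its vectors span a subrepresentation $\bar P$ of $x$. It lies in $\bar V$, because $x$ is stable on $V^x$. An element of $\mathcal U$ carries $P$ to $\bar P$ without changing $\bar r$. Then $r_1$ preserves $\bar P$, which therefore destabilizes $\bar r$.

Conversely, suppose $\bar P$ destabilizes $\bar r$, and take $y$ on the slice. Let a circle in $\bar G$ act with weight $1$ on $\bar P$ and weight $0$ on a complement. The orbit of $\bar r$ has a limit at $0$. By equivariance of (2.3), so does the orbit of $y$. Hence $\bar P$ destabilizes $y$.

We obtain a morphism $\bar{\mathcal M}\times N_{\ge1}\to C$.

*Step 3: this morphism is bijective.* Let $y$ satisfy (2.2), with $\dim V$ arbitrary. Filter $W$ by degree, and put
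$$F^mV=\begin{cases}\sum_\pi y_\pi\big(W^{\ge m+\ell(\pi)}\big)&m\ge1,\\[2pt] \{v:\ y_\pi v\in W^{\ge m-\ell(\pi)}\text{ for all }\pi\}&m\le0.\end{cases}$$
In the first line $\pi$ runs from framed to gauged vertices, and in the second from gauged to framed. By (2.2), this is a finite decreasing filtration, and each map in $y$ lowers it by at most one. The graded representation $\operatorname{gr}y$ has the same path operators on $W$ as $x$.

Let $Q\subseteq\operatorname{gr}y$ be generated by $W$, and let $P$ be the largest unframed subrepresentation. By construction, $P$ lies in degrees $\ge0$ and $\operatorname{gr}y/Q$ lies in degrees $\le0$. A regular representation is determined by its path operators on $W$, so $Q/(P\cap Q)\cong x$.

By the seed condition, a graded extension of $x$ with subrepresentation $S_i$ splits unless $S_i$ has degree $-1$. One with quotient $S_i$ splits unless $S_i$ has degree $1$. Unframed graded representations are filtered by the $S_i$, so $Q\cong x\oplus(P\cap Q)$. As $W$ generates $Q$, we get $Q\cong x$. Likewise $\operatorname{gr}y\cong x\oplus(\operatorname{gr}y/Q)$. The second summand lies in $P$, so it is concentrated in degree $0$. Splitting the filtration now puts $y$ in $\tilde C$.

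For $y\in\tilde C$, regularity of $x$ gives $F^mV=V^{\ge m}$. An element of $G$ relating two points of $\tilde C$ therefore preserves this filtration and induces an automorphism of $x$. So it lies in $\bar G\,\mathcal U$. This proves injectivity.

*Step 4: the function $f$.* The orbit of $x$ in $R$ is closed, since $x$ is a regular representation plus a zero one. By Luna's slice theorem, the differentials at $x$ of $G$-invariant polynomials restrict onto $N^*$. Splitting this surjection equivariantly gives an invariant map $f:R\to N$ with $f(x)=0$ and $df_x|_N=\mathrm{id}$. By $\bar G$-invariance, $df_x|_{\bar R}=0$.

The matrix of Poisson brackets of the coordinates of $f$ is thus nondegenerate at $x$. Its determinant is a $\sigma$-eigenfunction that is nonzero at a fixed point. It is therefore $\sigma$-invariant, and constant on $x+R_{\ge1}$. Hence $f:\mathcal M\to N$ is a submersion along $C$. The dimension formula follows from the Euler characteristic of the complex in step 1.

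By weights, $f_{\le0}$ vanishes on $C$. Its zero scheme is smooth along $C$, of the same pure dimension as $C$. So $C$ is smooth, and the bijection of step 3 is an isomorphism. Let $p$ be the projection to $\bar{\mathcal M}$. Applying $(*)$ to $(\bar r,f_{\ge1})$ on $\bar R\oplus N_{\ge1}$ proves (2).

If $N_1=0$, then $\dim N_{\ge1}=\frac12\dim N$, and (3) follows from step 1. The claim about tautological bundles follows from (2.3). ∎

The pullback $\iota^*$ in $K$-theory is restriction to $C$ followed by $(p^*)^{-1}$. It does not depend on $f$.

## 3. Following stable classes

### 3.1. $K$-theory

Let a torus $A$ act on $W$, preserving the grading. We work equivariantly for $A\times\sigma$, write $q$ for the character of $\sigma$, and adjoin square roots of characters. For a class with Chern roots $u$, set
$$\hat a\Big(\sum u\Big)=\prod(u^{1/2}-u^{-1/2}).$$
Write $\hat K(\mathcal M)$ for equivariant $K$-theory multiplied by the formal factor $\prod_i(\det V_i)^{(\operatorname{wt},\alpha_i)/2}$. Up to a line bundle and a character, this is the square root of the determinant of a standard polarization. Formulas with denominators are read in localized $K$-theory with rational coefficients, where these square roots exist.

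Fix a generic cocharacter of $A$. Let $\mathcal M^+$ be the closed set of points that have a limit under it. A component $F$ of $\mathcal M^A$ is a product of quiver varieties, determined by the $A$-characters of the $V_i$. Let $\nu_F^-$ be its repelling normal bundle.

Choose reals $s_i$ such that $1$ and the $s_i$ are linearly independent over $\mathbb Q$. Let $s(F)$ be the $A$-weight of $\prod(\det V_i)^{s_i}$ on $F$. Then $s(F')-s(F)$ is not a rational vector when $F'\ne F$.

The **stable envelope** $\operatorname{Stab}:\hat K(\mathcal M^A)\to\hat K(\mathcal M)$ is linear over characters and has the following properties [Ok1, §9; Ok2]. For a class $\alpha$ of $A$-weight zero on $F$:

- **(S1)** $\operatorname{Stab}\alpha$ is supported on $\mathcal M^+$;
- **(S2)** $\operatorname{Stab}\alpha|_F=\hat a(\nu_F^-)\,\alpha$;
- **(S3)** $\deg(\operatorname{Stab}\alpha|_{F'})\subseteq\deg\hat a(\nu^-_{F'})+s(F')-s(F)$ for $F'\neq F$.

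Here $\deg$ is the Newton polytope in the $A$-variables. We have absorbed the sign and determinant coming from the polarization into the normalization. We will use Okounkov's uniqueness argument in the following form.

**Lemma 3.1.** *Let $\gamma\in\hat K(\mathcal M)$ be supported on $\mathcal M^+$. Suppose each $\deg(\gamma|_F)$ lies in a translate of $\deg\hat a(\nu_F^-)$ by a nonrational vector. Then $\gamma=0$.*

*Proof.* Write $\gamma$ as a pushforward from a closed union of attracting sets, and choose $F$ whose attracting set is open in this union. There the class is pulled back from a class $\beta$ on $F$, and $\gamma|_F=\hat a(\nu_F^-)\beta$ up to a line bundle.

The extreme coefficients of $\hat a(\nu_F^-)$ are units, so Newton polytopes add in this product. The hypothesis forces $\beta=0$. We may therefore remove this attracting set and continue by induction. ∎

### 3.2. The commuting square

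**Theorem 3.2.** *Let $x$ be a seed and $A\subseteq K$ a torus. Let $N^-$ be the repelling part of $N$ for $A$. Then*
$$\iota^*\circ\operatorname{Stab}=\hat a(N^-)\cdot\operatorname{Stab}\circ\,\iota^*.$$

*Proof.* Take $\alpha$ of weight zero on $F$. The equivariant map $f$ has zero $N^-$-component on $\mathcal M^+$. Near $C$, the zero locus of this component is smooth, with trivial normal bundle $N^-$, and it contains the image of $\iota$. By (S1) and the self-intersection formula,
$$\iota^*\operatorname{Stab}\alpha=\hat a(N^-)\,\gamma$$
for some $\gamma$ supported on $\iota^{-1}(\mathcal M^+)=\bar{\mathcal M}^+$.

Since $\iota^*V=V^x\oplus\bar V$, the map $\iota^*$ preserves $\hat K$. For the same reason, $\iota$ is injective on the set of fixed components and changes $s$ by a constant. On a component $\bar F$ of $\bar{\mathcal M}^A$, we have $\iota^*\nu^-=\nu^-_{\bar F}+N^-$.

Pull back (S2) and cancel $\hat a(N^-)$. Pull back (S3) and cancel the Minkowski summand $\deg\hat a(N^-)$. We find that $\gamma-\operatorname{Stab}(\iota^*\alpha)$ vanishes on the component lying over $F$, if there is one, and satisfies the hypothesis of lemma 3.1 on all the others. So it is zero. ∎

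### 3.3. Puzzles

Suppose the framing of $x$ is a graded sum $W_1\oplus W_2$, and put $W_3=\bar W$. Then $x\otimes\mathbb C^n$ is a seed with $K=GL_n$, for which $N$ is replaced by $N\otimes\operatorname{End}\mathbb C^n$. Let $A$ be the diagonal torus and $\mathcal M_c=\mathcal M(W_c\otimes\mathbb C^n)$.

Let $Z$ be the circle scaling $W_2$. Its attracting sets consist of extensions with subrepresentation in $\mathcal M_2$ and quotient in $\mathcal M_1$. Define
$$m_n=\iota^*\circ\operatorname{Stab}_Z:\ \hat K(\mathcal M_1\times\mathcal M_2)\to\hat K(\mathcal M_3),$$
restricting equivariance to $A\times\sigma$ before applying $\iota^*$. The **triangle** is $U=m_1$. The **rhombus** is the geometric $R$-matrix $\check R$ of $\mathcal M(W_1)\times\mathcal M(W_2)$.

**Corollary 3.3.** *For all classes $\alpha$ on $\mathcal M(W_1)^n$ and $\beta$ on $\mathcal M(W_2)^n$,*
$$m_n(\operatorname{Stab}\alpha\boxtimes\operatorname{Stab}\beta)=\prod_z\hat a(Nz)\cdot\operatorname{Stab}\Big(U^{\otimes n}\,\underbrace{\check R\cdots\check R}_{\binom n2}\,(\alpha\boxtimes\beta)\Big).$$
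*Here $z$ runs over the repelling roots of $GL_n$, and the operators are arranged as a puzzle of size $n$.*

*Proof.* Stable envelopes compose, and adjacent chambers differ by an $R$-matrix [Ok1, §9.2]. Applying the envelopes for $A$ and then $Z$ orders the $2n$ framings with the copies of $W_1$ together. Applying them in the other order interleaves the copies of $W_1$ and $W_2$. These two chambers are separated by the $\binom n2$ walls of the shuffle, one for each rhombus.

The spectral parameter at each wall involves a root of $GL_n$, so it remains generic on $A\times\sigma$. Rewrite the left side using the second chamber and apply theorem 3.2. ∎

## 4. The diagonal at $d\le4$

### 4.1. The data

We use the following facts from [KZJ2, figures 1–4 and §7]. The graph is $X_{2d}$. The framings $W_1,W_2,W_3$ are lines, with fundamental weights $\varpi_1,\varpi_2,\varpi_3$. The first sits at the end vertex $1$ of a chain $1,\dots,d$. Put $k=1,1,2,3$ for $d=1,2,3,4$.

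**(a)** There are components $F_c\subseteq\mathcal M_c$, with $\operatorname{wt}F_3=\operatorname{wt}F_1+\operatorname{wt}F_2$, each symplectically and equivariantly isomorphic to $T^*X$.

**(b)** A fixed point of $X$ is a string $\lambda$ in $0,\dots,d$, where $0$ marks the smallest subspace. In $F_1$ and $F_2$ it corresponds to $\bigoplus_la_{\lambda_l}$ and $\bigoplus_lb_{\lambda_l}$. The summands have extremal weights, that is, Weyl conjugates of the framing weight. The representation $a_i$ is the chain $\mathbb C\to\cdots\to\mathbb C\to W_1$ on vertices $d-i,\dots,1$.

**(c)** The representation $b_j$ has dimension $k$ at vertex $1$, and $(b_j,\alpha_m)=-\delta_{m,d+1-j}$ for $1\le m\le d$.

**(d)** For $d\le3$, we have $\operatorname{wt}b_d=\varpi_3-\varpi_1\ne0$. For $d=4$, all three $\varpi_c$ are the highest root. In every case $|\varpi_1+\varpi_2|^2-|\varpi_3|^2=2k$.

By (2.1), facts (b) and (c) give
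$$\dim\operatorname{Ext}(a_i,b_j)=k-[i<j], \tag{4.1}$$
where $[i<j]$ is $1$ if $i<j$ and $0$ otherwise.

We also need the preprojective algebra $\Pi$ of $X_{2d}$. Let $h$ be the Coxeter number and $M$ the adjacency matrix. The matrix Hilbert series of $\Pi$ is $(1-Mt+t^2)^{-1}$ truncated after degree $h-2$, and each indecomposable projective has simple socle in that degree [MOV]. So the paths in $\Pi$ from vertex $1$ to the vertex of $W_2$ have a basis with these lengths:

| $d$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| lengths | $0$ | $2$ | $0,6$ | $0,10,18,28$ |

For $d=4$, a vector not killed by the last path generates a projective module, which has dimension $4$ at vertex $1$. Hence:

**(e)** The path of length $28$ vanishes on every $\Pi$-module of dimension less than $4$ at vertex $1$.

### 4.2. The equations

Let $\operatorname{top}_ib$ be the cokernel of all the maps of $b$ into the gauged vertex $i$.

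**Lemma 4.1.** *A stable representation $b$ of extremal weight satisfies*
$$\dim\operatorname{Ext}(S_i,b)=\max(0,(b,\alpha_i)),\qquad\dim\operatorname{top}_ib=\max(0,-(b,\alpha_i)).$$

*Proof.* The difference of the two dimensions is $(b,\alpha_i)$, by the complex of §2.1. If the first is nonzero, a nonsplit extension is stable of weight $\operatorname{wt}b-\alpha_i$. If the second is nonzero, there is a stable subrepresentation of weight $\operatorname{wt}b+\alpha_i$. By (2.1), no stable representation with this framing has a weight of larger norm than $b$. So the first case forces $(b,\alpha_i)>0$, and the second forces $(b,\alpha_i)<0$. ∎

The quiver variety containing such a $b$ is a point. It is fixed by scaling, so $b$ is graded, with maps of degree $-1$. By stability, the maps out of its framing vanish.

**Lemma 4.2.** *There is a seed with $W=W_1\oplus W_2$, $\bar W=W_3$, $\dim N=2k$ and $N_1=0$.*

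*Proof.* We first find a graded stable $b$, framed by $W_2$ and of weight $\varpi_3-\varpi_1$, whose gauged part is generated by a homogeneous vector $\xi$ at vertex $1$. For $d\le3$, take $b=b_d$ and apply lemma 4.1.

For $d=4$, let $b'$ have weight $\alpha_1$. Its top is $S_2$, and the kernel $b''$ of $b'\to S_2$ has weight $\alpha_1+\alpha_2$. Consider the exact sequence
$$\operatorname{Ext}(S_1,b'')\to\operatorname{Ext}(S_1,b')\to\operatorname{Ext}(S_1,S_2).$$
The first two terms have dimensions $1$ and $2$. So some homogeneous class in the middle has nonzero image. Let $b$ be the resulting extension. Its new vector $\xi$ maps onto the top of $b'$, and therefore generates.

Define $x$ by mapping $W_1$ onto $\mathbb C\xi$, with zero map back. It is graded and regular, of weight $\varpi_3$. By (2.1), $\bar W$ is a line at the vertex of $W_3$, and $\dim N=2k$. Shift the grading to put this line in degree $0$. The graph is a tree, so the parities of the degrees alternate along arrows. All $\sigma$-weights on $N$ are therefore even. ∎

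Extend the first $k$ basis paths by the two framing arrows, to get paths $\pi_1,\dots,\pi_k$ from $W_1$ to $W_2$. Their lengths are $(2)$, $(4)$, $(2,8)$ and $(2,12,20)$.

**Proposition 4.3.** *For the seed $x\otimes\mathbb C^n$, after rescaling $\xi$, the set $C$ is defined by*
$$y_{\pi_1}=\dots=y_{\pi_{k-1}}=0,\qquad y_{\pi_k}=\mathrm{Id}. \tag{4.2}$$

*Proof.* Let $g=\deg W_1-\deg W_2$. Some path detects $\xi$, so $g-2$ occurs in the table. Condition (2.2) constrains only paths from $W_1$ to $W_2$ of length at most $g$. Those of length less than $g$ must vanish.

A path that visits a framed vertex in its interior contains a shorter path from $W_1$ to $W_2$. Modulo such paths, the moment map relations are those of $\Pi$. By induction on length, it is enough to impose the conditions on basis paths.

For $n=1$ the set $C$ has codimension $k$, so at least $k$ basis paths are constrained. When $d=4$, the representation $b$ has dimension $2$ at vertex $1$, so (e) excludes $g=30$. Thus $g=\ell(\pi_k)$. ∎

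Together with theorem 2.2, this proves that the equations predicted in [KZJ2, §8.8] define Lagrangian reductions.

### 4.3. The composite

Let $L$ be the $Z$-attracting set of $F_1\times F_2$.

**Theorem 4.4.** *The set $L$ is closed and meets $C$ transversally. The projection to $F_1\times F_2$ identifies $L\cap C$ with $T^*X\times_XT^*X$, and $p$ becomes addition of covectors. Thus the composite of $L$ and $C$ is (1.1).*

*Proof.* A nonempty closed subset of $T^*X$ or $(T^*X)^2$ that is invariant under $A\times\sigma$ contains a fixed point. So invariant open conditions can be checked at fixed points.

*Closedness.* By (c) and lemma 4.1,
$$\operatorname{Ext}(S_m,y_2)=0\qquad(1\le m\le d) \tag{4.3}$$
at the fixed points, and hence for all $y_2\in F_2$. A point $y$ in the closure of $L$ has a subrepresentation $y_2\in F_2$, with quotient supported on the vertices $1,\dots,d$. If this quotient were unstable, it would contain some $S_m$, since $\Pi$-modules are nilpotent. By (4.3) this $S_m$ would lift to $y$, contradicting stability. So $y\in L$.

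*Linear algebra.* The set $L$ is the vector bundle over $F_1\times F_2$ with fibers $\operatorname{Ext}(y_1,y_2)$. The paths $\pi_1,\dots,\pi_k$ define a fiberwise linear map
$$e:L\to(\operatorname{End}\mathbb C^n)^k.$$
At a fixed point, it is a direct sum of maps $e_{ij}:\operatorname{Ext}(a_i,b_j)\to\mathbb C^k$.

The subrepresentation $a_d\subseteq a_i$ has no gauged part, and the quotient is filtered by $S_m$ with $m\le d$. By (4.3), restriction embeds $\operatorname{Ext}(a_i,b_j)$ in $\operatorname{Ext}(a_d,b_j)$, which is the space of $b_j$ at vertex $1$. The map $e_{ij}$ factors through this space. By stability and (e), the $k$ paths detect all its vectors. So $e_{ij}$ is injective, and $e$ is injective on every fiber.

By (4.1), $e_{ij}$ is bijective for $i\ge j$. For $i<j$ its image is a $\sigma$-invariant hyperplane. The coordinates have distinct weights $\ell(\pi_m)-g$, so this is a coordinate hyperplane. It cannot contain $(0,\dots,0,1)$. Otherwise $C$ would meet a quiver variety of dimension $2(k-1)<\dim N$, contrary to theorem 2.2.

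It follows that the cokernel bundle $\mathcal E$ of $e$ is generated by the last copy of $\operatorname{End}\mathbb C^n$, which has $\sigma$-weight $0$. The associated map from $F_1\times F_2$ to a Grassmannian is $\sigma$-invariant, so it factors through $X\times X$.

*The intersection.* By (4.2), $L\cap C$ projects isomorphically onto the zero locus of the section of $\mathcal E$ given by $\mathrm{Id}$. A general matrix gives a transverse section, by Bertini. The bundle is $GL_n\times GL_n$-equivariant, and the invertible matrices form a single orbit. So $\mathrm{Id}$ gives a transverse section too, and $L$ meets $C$ transversally.

A fixed point $(\lambda,\lambda')$ is a zero exactly when $\lambda_l\ge\lambda'_l$ for every $l$. The two strings have the same content, so this means $\lambda=\lambda'$. Every $GL_n$-orbit in $X\times X$ contains a fixed point. The zero locus is therefore the preimage of the diagonal.

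*The map $p$.* Both $p$ and addition are equivariant maps $L\cap C\to T^*X$ that pull the symplectic form back to $\omega|_{L\cap C}$. They therefore pull the moment map back to the same function; the constant of integration vanishes by $\sigma$-equivariance. In type $A$, the moment map of $T^*X$ is an isomorphism over the dense orbit in its image. Addition is surjective, so the two maps agree on a dense set, and hence everywhere. ∎

### 4.4. Computing fugacities

Let $\kappa=\hat a(T^*X)$, where the cotangent fibers have weight $q^2$. Write $N_+=N_{\ge1}$.

**Corollary 4.5.** *For classes $\alpha,\beta$ on $T^*X$,*
$$m_n(\alpha\boxtimes\beta)=\hat a(N_+\otimes\operatorname{End}\mathbb C^n)\ \alpha\beta/\kappa.$$

*Proof.* Let $\nu$ be the normal bundle of $L$. Since $L$ is closed, the pushforward from $L$ of $(\det\nu)^{1/2}(\alpha\boxtimes\beta)$ satisfies (S1)–(S3). So it equals $\operatorname{Stab}_Z(\alpha\boxtimes\beta)$.

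It suffices to restrict to the zero section $X$ of $F_3$. Its image under $\iota$ is the $\sigma$-fixed locus of both $C$ and $L\cap C$. The restriction is therefore $\hat a(\nu)\alpha\beta$. By transversality,
$$\nu|_X=TC-T(L\cap C)=N_+\otimes\operatorname{End}\mathbb C^n-T^*X.\qquad∎$$

Put $S^\lambda=\operatorname{Stab}(\lambda)/\kappa$. For the chamber and small slope of [KZJ2, §2.5], these are the motivic Segre classes, up to the conventions for $q$. Corollaries 3.3 and 4.5 show that the coefficients of $S^\lambda S^\mu$ are sums over puzzles, with pieces
$$\frac{U}{\hat a(N_+)}\qquad\text{and}\qquad\frac{\hat a(N_{\le0}\,z)}{\hat a(N_+\,z^{-1})}\,\check R.$$

**Example 4.6.** For $d=4$, the transverse equations (4.2) show that $N_{\le0}$ has weights $0,-8,-18$. Dually, $N_+$ has weights $2,10,20$. With $q^2=e^\hbar$ and $z=e^y$, the scalar multiplying $\check R$ has cohomological limit
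$$\frac{y\,(4\hbar-y)(9\hbar-y)}{(\hbar-y)(5\hbar-y)(10\hbar-y)}.$$
This agrees with the highest weight entry in the $E_8$ table of [KZJ2, §5.4].

## 5. There is no fifth step

We now allow any graph and any framings. The equations need not come from a seed.

**Theorem 5.1.** *Let $X$ be a $d$-step flag variety of $GL_n$ whose blocks all have size at least $2$. For $c=1,2$, let $F_c\subseteq\mathcal M(W_c\otimes\mathbb C^n)$ be a component $GL_n$-equivariantly isomorphic to $T^*X$. Let $L$ be the attracting set of $F_1\times F_2$.*

*Suppose a $GL_n$-equivariant map $L\to(\operatorname{End}\mathbb C^n)^k$ is transverse to $0$, and its zero locus projects isomorphically onto $T^*X\times_XT^*X$. Then $d\le4$, and the graph has real roots spanning a copy of the root lattice $X_{2d}$.*

*Proof.* A torus-fixed representation is a sum of $n$ representations, which the symmetric group permutes. So the fixed point $\lambda$ is $\bigoplus_la_{\lambda_l}$ in $F_1$ and $\bigoplus_lb_{\lambda_l}$ in $F_2$, for suitable $a_0,\dots,a_d$ and $b_0,\dots,b_d$. Comparing tangent weights with those of $T^*X$ gives
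$$\dim\operatorname{Ext}(a_i,a_j)=\dim\operatorname{Ext}(b_i,b_j)=1-\delta_{ij}.$$

Over $(\lambda,\lambda)$, transversality says that the fiber of $L$ has character $k\operatorname{End}\mathbb C^n-T_\lambda X$. Each label occurs at least twice, so the nonzero weights in this identity give (4.1) for all $i,j$. By (2.1), there are constants $c,c',c''$ with
$$(a_i,a_j)=c+\delta_{ij},\qquad(b_i,b_j)=c'+\delta_{ij},\qquad(a_i,b_j)=c''+[i<j]. \tag{5.1}$$
From now on we identify these representations with their weights.

*The differences are real roots.* Each $a_i$ is a weight of the module of highest weight $\varpi=\varpi_{W_1}$, and has the same norm as $\varpi$. So it is Weyl conjugate to $\varpi$ [Kac, proposition 11.4]. For $i\ne j$, conjugate the pair $(a_i,a_j)$ to $(\varpi,w\varpi)$. Then $(\varpi,\varpi-w\varpi)=1$.

Reach $w\varpi$ from $\varpi$ by simple reflections, each subtracting a positive multiple of a simple root. The first, in a root $\alpha$, contributes $(\varpi,\alpha)^2$ to this inner product. Hence $(\varpi,\alpha)=1$, and all the later reflections fix $\varpi$. So $\varpi-w\varpi$ is conjugate to $\alpha$. Thus $a_i-a_j$ is a real root, and likewise $b_i-b_j$.

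*The case $d\le4$.* By (5.1), the $2d$ consecutive differences have the same Gram matrix as in §4. The dimension vectors of [KZJ2, figures 1–4] show that there they form a basis of the root lattice $X_{2d}$.

*The case $d\ge5$.* Consider the real roots
$$\gamma_1=a_4-a_1,\qquad\gamma_2=b_3-b_0,\qquad\gamma_3=a_5-a_2,\qquad\gamma_4=b_4-b_1.$$
By (5.1), cyclically adjacent ones have inner product $-1$, and opposite ones are orthogonal. This is the Cartan matrix of affine $A_3$. With $\delta=\gamma_1+\gamma_2+\gamma_3+\gamma_4$, every $\gamma_1+m\delta$ with $m\in\mathbb Z$ is therefore a real root. By (5.1) again,
$$(a_5,\delta)=1,\qquad(b_0,\delta)=-1.$$

A Weyl conjugate of a dominant weight pairs negatively with only finitely many positive real roots. Applied to $a_5$, this shows that $\gamma_1+m\delta$ is positive for large $m$. Applied to $b_0$, it shows that the same root is negative for large $m$. This is a contradiction. ∎
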